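\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}
\title{The Plancherel formula of $L^p(N_0\backslash G;\psi)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Whittaker--Plancherel formula for a reductive group over a non-archimedean local field from $L^2$ to $L^p$. For $0<p<2$ and a fixed level, the Whittaker transform identifies $L^p(N_0\backslash G;\psi)$, with equivalence of norms, with a space of holomorphic functions on tubes whose normalized Laurent coefficients are $p$-summable. This holds outside a finite set of exponents, which we determine exactly. Dually, we determine the $p>2$ for which every $L^p$ function is a wave packet with $p$-summable coefficients. For a split simple group with Coxeter number $h$, the orthogonal decomposition of $L^2$ into series persists in $L^p$ if and only if $|1/p-1/2|<1/(2h-2)$.
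\end{abstract}
\keywords{Whittaker model, Plancherel formula, $L^p$ spaces, standard modules}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

Let $G$ be a connected reductive group over a non-archimedean local field of characteristic zero, $N_0$ the unipotent radical of a minimal parabolic subgroup, and $\psi$ a nondegenerate unitary character of $N_0$. For $0<p\le\infty$, let $L^p(N_0\backslash G;\psi)$ be the space of functions satisfying $f(ng)=\psi(n)f(g)$ whose modulus is in $L^p$. The letter $p$ always denotes this exponent. The split center $A_G$ acts by a fixed unitary character, and integrals and supports are taken modulo $A_G$.

The case $p=2$ is understood. For quasi-split $G$, Tang \cite{T} showed that wave packets of Jacquet integrals give a unitary map from a sum of direct integrals onto $L^2(N_0\backslash G;\psi)$. Delorme \cite{D1} proved this for every $G$, and Sakellaridis and Venkatesh \cite{SV} gave another approach. Delorme also described the transforms of compactly supported functions \cite{D2}.

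This paper treats $p\neq2$. The closest earlier results concern $L^p$-Schwartz spaces of real groups, in the spherical case \cite{TV} and in rank one \cite{Tr}. Such spaces ignore polynomial factors. We describe $L^p$ itself, with its norm, in any rank. At this precision finitely many exponents behave differently from the others, and we identify them.

The proof has two components. The first is an approximation theorem of Runge type. It rests on the filtration of the Hecke algebra by series used by Solleveld \cite{So} (see also \cite{BK}), which we analyze in the spirit of Franke's filtration \cite{Fr}. The second is a norm estimate. We write the transform as a matrix concentrated near the diagonal and compute its limits at infinity. These turn out to be Whittaker transforms on Levi subgroups composed with intertwining operators. The method of limit operators comes from operator theory \cite{RRS}, and our exceptional exponents are analogous to the exceptional weights of \cite{LM}.

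We now introduce the notation for the statements. Fix a compact open subgroup $J$ from the neighborhood basis of Section \ref{s21}, and write $L^p$ for the right $J$-invariant functions in $L^p(N_0\backslash G;\psi)$. For a standard parabolic subgroup $P=MN$, let $X_M$ be the group of unramified characters of $M$ trivial on $A_G$. It is the character group of $\Lambda_M=M/M^1A_G$. Up to twisting, there are finitely many discrete series $\sigma$ of $M$ which have $J\cap M$-fixed vectors and on which $A_G$ acts by the inverse of the fixed character. For each such pair $(P,\sigma)$ take a copy $X_{P,\sigma}$ of $X_M$, and let $X$ be the disjoint union of these copies.

For $x\in X_{P,\sigma}$ put $\pi_x=I_{\bar P}^G(\sigma\otimes x)$. In the compact picture its space $V$ of $J$-fixed vectors does not depend on $x$. Write $Wh(\cdot)$ for the space of $\psi^{-1}$-Whittaker functionals. For $\eta\in Wh(\sigma)$ and $v\in V$, the Jacquet integral and the \emph{Whittaker transform} are
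\[
E_x(\eta\otimes v)(g)=\int_N\psi(n)\,\eta(v_x(ng))\,dn,\qquad
\hat f(x)(\eta\otimes v)=\int_{N_0\backslash G}f\cdot E_x(\eta\otimes v).
\]
The first integral is defined for all $x$ by analytic continuation.

Let $0<p<2$ and $\eps=2/p-1$. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots, counted with multiplicity. The \emph{tube} $X^p$ consists of the $x\in X$ with $\re x$ in the interior of $\eps\,\conv(W\rho)$. A holomorphic function $\varphi$ on $X^p$ with values in $(Wh(\sigma)\otimes V)^*$ satisfies the \emph{Arthur--Campoli relations} (compare \cite{Ar}) if it satisfies every finite linear relation that holds among the derivatives of the $E_x(\eta\otimes v)$ at points of $X^p$. Equivalently, at any finite set of points and to any finite order, $\varphi$ agrees with the transform of a compactly supported function. On $X_{P,\sigma}$ write $\varphi(x)=\sum_{m\in\Lambda_M}\varphi_{P,\sigma}(m)\,x(m)$. Let $H^p$ be the space of $\varphi$ which satisfy these relations and for which
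\[
\|\varphi\|_p^p=\sum_{P,\sigma}\ \sum_{m\in\Lambda_M}\|\varphi_{P,\sigma}(m)\|^p\,\delta_P(m)^{p/2-1}<\infty .
\]
Thus $\|\varphi\|_p$ is the $\ell^p$ norm of the Fourier coefficients of $\varphi$ on the compact tori
\[
\mathbb T_{P,\sigma}=\{x\in X_{P,\sigma}:\ |x|=\delta_P^{1/2-1/p}\}.
\]
Let $\mathscr I^q_{P,\sigma}$ be the space of distributions on $\mathbb T_{P,\sigma}$ with values in $Wh(\sigma)\otimes V$ and Fourier coefficients in $\ell^q$.

We call $p$ \emph{critical} if there are a standard $P=MN$ and an irreducible subrepresentation $\varsigma$ of $L^p(N_0\cap M\backslash M;\psi)$, with $J\cap M$-fixed vectors, such that
\[
I_P^G(\varsigma\otimes\delta_P^{1/p-1/2})\quad\text{is reducible.}
\]
Here $A_M$ may act by any unitary character extending the given one on $A_G$.

\begin{thm}\label{main}
Let $0<p<2$. The Whittaker transform is a bounded injection of $L^p$ into $H^p$, and the following are equivalent.
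\begin{enumerate}
\item The exponent $p$ is not critical.
\item For $f\in L^p$,
\[
\int_{N_0\backslash G}|f|^p\ \asymp\ \sum_{P,\sigma}\ \sum_{m\in\Lambda_M}\|\hat f_{P,\sigma}(m)\|^p\,\delta_P(m)^{p/2-1}.
\]
\item The Whittaker transform is a topological isomorphism of $L^p$ onto $H^p$.
\end{enumerate}
If $p\ge1$ and $1/p+1/q=1$, these are also equivalent to:
\begin{enumerate}
\item[(4)] The wave packet map $u\mapsto\sum\int_{\mathbb T_{P,\sigma}}E_x(u(x))\,dx$ is a bounded surjection of $\bigoplus\mathscr I^q_{P,\sigma}$ onto $L^q(N_0\backslash G;\psi^{-1})^J$.
\end{enumerate}
Only finitely many exponents are critical.
\end{thm}

For example, by Zelevinsky's reducibility criterion the critical exponents are $1$ for $PGL_2$, and $1,\frac54,\frac43,\frac32$ for $PGL_4$.

The space $L^2$ is an orthogonal sum of pieces, one for each series of induced representations. In $L^p$ the Arthur--Campoli relations can tie different series together. For split groups we find exactly when this happens.

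\begin{thm}\label{split}
Let $G$ be split and almost simple, with Coxeter number $h$. The largest critical exponent is $2-2/h$. For $1\le p\le\infty$, the orthogonal projections of $L^2$ onto the series are all bounded in the $L^p$ norm if and only if
\[
\Bigl|\frac1p-\frac12\Bigr|<\frac1{2(h-1)} .
\]
\end{thm}

The paper is arranged as follows. Section 2 puts coordinates on $L^p$ and estimates the Hecke operators. Section 3 proves the approximation theorem, and Section 4 proves the norm estimate. Theorem \ref{main} is deduced in Section 5 and Theorem \ref{split} in Section 6.

\textbf{Remark}. All constants may depend on $J$, and we make no claim of uniformity in the level. At a critical $p$ we do not describe the image of $L^p$ itself, but Corollary \ref{last} describes that of $\bigcap_{r>p}L^r$.

\section{Parabolic subgroups, tori and Whittaker functions}

\subsection{}\label{s21}
Let $P_0=M_0N_0$ be the minimal parabolic subgroup, $A_0$ the split center of $M_0$, $\Delta$ the set of simple roots, and $K$ a special maximal compact subgroup. For a standard $P=MN$, let $\theta_P\subset\Delta$ be the simple roots of $M$ and put $S_P=\Delta-\theta_P$. Let $\psi_P$ be the character of $N_0$ which equals $\psi$ on $N_0\cap M$ and is trivial on $N$.

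Positive unramified characters trivial on $A_G$ are written $e^\nu$, so that $|x|=e^{\re x}$ and $\delta_P=e^{2\rho_P}$. We fix a $W$-invariant inner product on the space of these $\nu$. We write $\delta_0=\delta_{P_0}$ and extend it to $G$ by $\delta_0(nmk)=\delta_0(m)$. Induction $I_P$ and the Jacquet functor $r_P$ are normalized. For the geometric lemma, second adjointness and the Langlands classification we refer to \cite{Re}.

We take $J$ normal in $K$, with an Iwahori factorization for each standard $P$, and such that the representations generated by their $J$-fixed vectors form a finite union of Bernstein components. Such subgroups form a neighborhood basis \cite[3.9]{BD}. We assume the fixed character is trivial on $A_G\cap J$.

Let $\cH$ be the Hecke algebra of $J$ acting on representations with the same $A_G$-character as the $\pi_x$. Its modules are the same as such representations in these components. Its center $Z$ is finitely generated, and both $\cH$ and $\mathbb C[X]$ are finite $Z$-modules \cite{BD}.

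Write $x\sim y$ if the corresponding pairs $(M,\sigma\otimes x)$ are conjugate, and write $[x]$ for the class of $x$. A \emph{series} is the set of points equivalent to a point of a given $X_{P,\sigma}$. Denote the series by $X_1,\dots,X_s$. Let $B_l$ be the ring of regular functions on $X_l$ which are constant on classes. It is the ring of invariants of a finite group acting on any one $X_{P,\sigma}\subset X_l$, and this group preserves the tubes.

We use three known facts, for $G$ and for its Levi subgroups.
\begin{enumerate}
\item[(F1)] The standard intertwining operators are rational in $x$ and generically invertible \cite[IV]{W}. So if we change the inducing parabolic subgroup, or conjugate the data, the family $\pi_x$ is conjugated by a rational matrix. The composition factors of each member are unchanged.
\item[(F2)] The function $x\mapsto E_x(\eta\otimes v)(g)$ is regular. For every $x$, the Jacquet integral gives a bijection $\xi_x:Wh(\sigma)\to Wh(\pi_x)$ \cite{CS,D2}.
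\item[(F3)] On Schwartz functions, $f\mapsto\hat f$ is an isometry for the Plancherel measure on the unitary points of $X$, and it extends to $L^2$. Multiplying $\hat f$ by the characteristic function of $X_l$ defines an orthogonal projection $\mathrm{pr}_l$ of $L^2$. The functions with $\hat f$ supported where $P=G$ are those in the sum of the irreducible subrepresentations, and these subrepresentations are discrete series \cite{T,D1}.
\end{enumerate}

\subsection{}\label{s22}
For $\alpha\in\Delta$, choose $a_\alpha$ in the split center of the maximal Levi subgroup omitting $\alpha$, with $|\alpha(a_\alpha)|<1$. For $\bn\in\mathbb Z^\Delta$ put $a^\bn=\prod a_\alpha^{n_\alpha}$. Let $e_J$ be the unit of $\cH$ and put
\[
t_\alpha=\delta_0(a_\alpha)^{1/p-1}e_Ja_\alpha e_J .
\]
These elements commute, and $t^\bn=\delta_0(a^\bn)^{1/p-1}e_Ja^\bn e_J$ for $\bn\in\mathbb N^\Delta$, where $\mathbb N=\{0,1,\dots\}$.

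\begin{lemma}\label{coord}
There are finitely many pairs $(m_i,k_i)\in M_0\times K$ with the following properties. For each standard $P$, the elements
\[
g_{i,\bn}=m_ia^\bn k_i,\qquad \bn\in\mathbb N^{\theta_P}\times\mathbb Z^{S_P},
\]
represent the double cosets $A_GN_0gJ$ which carry a nonzero $J$-invariant function transforming by $\psi_P$. For any representation $\pi$, any $\xi\in Wh(\pi)$, $v\in\pi^J$ and $\bn\in\mathbb N^\Delta$,
\begin{equation}\label{hecke}
\delta_0(a^\bn)^{1/p-1}\,\xi(\pi(g_{i,\bn})v)=\xi\bigl(\pi(m_i)\pi(t^\bn)\pi(k_i)v\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the Iwasawa decomposition, $\mathbb Z^\Delta$ acts freely on $A_GN_0\backslash G/J$ with finitely many orbits. Let $m_ik_i$ represent the orbits. The double coset of $mk$ carries a nonzero function exactly when $\psi_P$ is trivial on $m(J\cap N_0)m^{-1}$. By the Iwahori factorizations, this means that $\psi$ is trivial on $m(J\cap N_\alpha)m^{-1}$ for every $\alpha\in\theta_P$, where $N_\alpha$ is the root subgroup. For $m=m_ia^\bn$ the condition for $\alpha$ is a lower bound on $n_\alpha$. We make this bound zero by changing $m_i$.

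Now $\xi\circ\pi(m_i)$ is invariant under $J\cap N_0$, and $\pi(a^\bn k_i)v$ is fixed by $J\cap\bar P_0$. So $e_J$ may be inserted between them, which gives \eqref{hecke}.
\end{proof}

The double coset of $g_{i,\bn}$ has volume $\mathsf v_i\,\delta_0(a^\bn)^{-1}$ for a constant $\mathsf v_i$. We define the \emph{coordinates} of a function $f$ by
\[
c_i(\bn)=\mathsf v_i\,\delta_0(a^\bn)^{-1/p}f(g_{i,\bn}).
\]
Then $\|c\|_{\ell^r}\asymp\|\delta_0^{1/r-1/p}f\|_{L^r}$ for $0<r\le\infty$. In particular $\|c\|_{\ell^p}\asymp\|f\|_p$. Right translations are bounded for each of these weighted norms. The spaces $L^p$ increase with $p$, and for $p<2$ they consist of Schwartz functions. By \eqref{hecke},
\begin{equation}\label{series}
\hat f(x)(\eta\otimes v)=\sum_i\sum_{\bn\in\mathbb N^\Delta}c_i(\bn)\ \xi_x(\eta)\bigl(\pi_x(m_i)\pi_x(t^\bn)\pi_x(k_i)v\bigr).
\end{equation}

\subsection{}
For dominant $\lambda$, let $P_\lambda$ be the standard parabolic subgroup whose Levi subgroup $M_\lambda$ has the roots orthogonal to $\lambda$. For $\Pi$ of finite length, let $R_\lambda\Pi$ be the summand of $r_{P_\lambda}\Pi$ whose central exponents have real part $-\lambda$. The functor $R_\lambda$ is exact.

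\begin{lemma}\label{geom}
Let $\Pi=I_{P_\lambda}(\tau\otimes e^{-\lambda})$, with $\tau$ tempered of finite length.
\begin{enumerate}
\item If $\mu$ is dominant and $R_\mu\Pi\ne0$, then $\mu\in\conv(W\lambda)$. Evaluation at $1$ gives $R_\lambda\Pi\cong\tau\otimes e^{-\lambda}$.
\item Let $Q$ be the maximal standard parabolic subgroup omitting $\alpha$, with Levi subgroup $L$. The eigenvalues of $a_\alpha$ on $r_Q\Pi$ have modulus at most $e^{-\lambda}(a_\alpha)$. If $(\lambda,\alpha)>0$, equality holds exactly on the quotient $I^L_{P_\lambda\cap L}(\tau\otimes e^{-\lambda})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be any standard parabolic subgroup, with Levi subgroup $L$. The geometric lemma filters $r_Q\Pi$ by pieces indexed by the shortest representatives $w$ of $W_L\backslash W/W_{M_\lambda}$. By Casselman's criterion \cite[III.2.2]{W}, the real parts of the central exponents of the piece $w$ are restrictions of elements $\beta-w\lambda$, where $\beta$ is a nonnegative combination of positive roots.

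Restriction amounts to averaging over $W_L$. So in (1), $\lambda-\mu$ is a nonnegative combination of positive roots. As $\mu$ is dominant, it lies in $\conv(W\lambda)$. If $\mu=\lambda$, then $|\lambda|^2=(w\lambda,\lambda)-(\beta,\lambda)$. This forces $w\lambda=\lambda$, and so $w=1$.

The bound in (2) is immediate. Equality requires $w\lambda$ to lie on the face of $\conv(W\lambda)$ where the fundamental coweight of $\alpha$ is maximal. That is, $w\lambda\in W_L\lambda$. If $(\lambda,\alpha)>0$, then $W_{M_\lambda}\subset W_L$, and again $w=1$.
\end{proof}

Let $\lambda(x)$ be the dominant conjugate of $-\re x$. Every class contains a point with $-\re x=\lambda(x)$.

An irreducible $\Pi$ is the unique irreducible subrepresentation of $I_{P_\mu}(\tau\otimes e^{-\mu})$ for a unique dominant $\mu$ and irreducible tempered $\tau$, and then $R_\mu\Pi=\tau\otimes e^{-\mu}$. In turn $\tau$ is a summand of a representation induced from a discrete series, unique up to conjugacy \cite[III.4.1]{W}. If $\Pi^J\neq0$, this attaches to $\Pi$ a class $[y]\subset X$ with $\lambda(y)=\mu$, and $\Pi$ occurs in $\pi_y$. We say that $\Pi$ \emph{belongs to} $[y]$.

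Suppose a composition factor of $\pi_x$ belongs to $[y]\ne[x]$. By Lemma \ref{geom}(1) and (F1),
\begin{equation}\label{order}
\lambda(y)\in\conv(W\lambda(x))\quad\text{and}\quad|\lambda(y)|<|\lambda(x)| .
\end{equation}

\begin{lemma}\label{spec}
Let $x_0\in X$, $\lambda=\lambda(x_0)$ and $\varrho=e^{\eps\rho-\lambda}(a_\alpha)$. The spectral radius of $\pi_{x_0}(t_\alpha)$ is at most $\varrho$. If $(\lambda,\alpha)>0$, there is $\kappa>0$ such that, for $x$ near $x_0$,
\[
\pi_x(t_\alpha)^n=z_\alpha(x)^n\,e_\alpha(x)+O(\varrho^ne^{-\kappa n}).
\]
Here $z_\alpha$ is a holomorphic eigenvalue with $|z_\alpha(x_0)|=\varrho$, and $e_\alpha$ is its holomorphic spectral projection. If $-\re x_0=\lambda$, then $z_\alpha(x)$ is the scalar $e^{\eps\rho}(a_\alpha)\,(\sigma\otimes x)(a_\alpha)$.
\end{lemma}

\begin{proof}
Let $Q$ be as in Lemma \ref{geom}(2). The part of $V$ on which $t_\alpha$ is invertible maps isomorphically onto $(r_Q\pi_x)^{J\cap L}$, and $t_\alpha$ acts there as $e^{\eps\rho}(a_\alpha)\,a_\alpha$ \cite[4.1]{Ca}. So the bound follows from that lemma and (F1).

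Suppose $(\lambda,\alpha)>0$. Then the eigenvalues of modulus $\varrho$ are separated from the others, and their Riesz projection $e_\alpha(x)$ is holomorphic near $x_0$. By (F1), the family is rationally conjugate to a family $I_Q(\tau_x)$ in which $\tau_{x_0}$ is the quotient in Lemma \ref{geom}(2). For the latter family the range of the projection is isomorphic to $\tau_x^{J\cap L}$, where $t_\alpha$ acts by a scalar $z_\alpha(x)$. Hence $(\pi_x(t_\alpha)-z_\alpha(x))e_\alpha(x)=0$ for generic $x$, and by continuity for all $x$ near $x_0$.
\end{proof}

On $X^p$ we have $\varrho<1$ for every $\alpha$. So for bounded coordinates, \eqref{series} converges absolutely and locally uniformly on $X^p$. Its sum is holomorphic and satisfies the Arthur--Campoli relations.

\section{Standard modules and an approximation theorem}

\subsection{}\label{s31}
Let $x\in X_{P_1,\sigma}\subset X_l$ satisfy $-\re x=\lambda(x)=\lambda$, and put $P=P_\lambda=MN$. For $y\in X_{P_1,\sigma}$ we have $\pi_y=I_{\bar P}\tau_y$, where $\tau_y=I^M_{\bar P_1\cap M}(\sigma\otimes y)$. Let $\tau^{(n)}$ be the representation of $M$ on the $n$-jets at $x$ of this family. Let $\cT$ be the category of representations of $M$ of finite length, with the prescribed $A_G$-character, whose composition factors occur in $\tau_x$.

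\begin{lemma}\label{temp}
\begin{enumerate}
\item If $U$ has finite length and $U\otimes e^\lambda$ is tempered, then $U$ is the direct sum of an object of $\cT$ and a representation with no composition factor in $\cT$.
\item Every object of $\cT$ is a subquotient of a finite sum of copies of some $\tau^{(n)}$.
\item For $b\in B_l$, there is an endomorphism of the identity functor of $\cT$ which acts on each $\tau^{(n)}$ as multiplication by $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Twist by $e^\lambda$, and take the vectors fixed by a sufficiently small compact open subgroup of $M$. A tempered representation of finite length becomes a finite-dimensional continuous module over the Schwartz algebra \cite[III]{W}. By Harish-Chandra's theorem \cite[VII.2.5, VIII.1.1]{W}, the Fourier transform identifies this algebra with the algebra of smooth families of operators, on the unitary tori of $M$, which commute with the unitary intertwining operators.

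The smooth class functions on these tori form a central subalgebra, whose characters are the evaluations at classes. The decomposition of $U$ into generalized eigenspaces gives (1). The class function $y\mapsto b(ye^{-\lambda})$ gives (3).

For $U\in\cT$, a matrix coefficient of $U$ is a distribution on the tori supported on a single class. It is therefore a finite combination of derivatives at points of that class. The jets of an invariant family at equivalent points determine each other. So for large $n$ the annihilator of $\tau^{(n)}$ kills $U$, which gives (2).
\end{proof}

\subsection{}
Fix a maximal ideal $\omega$ of $Z$. Let $X(\omega)$ be the finite set of points above it, and let $\cH_\omega$ be the completion of $\cH$. For $x\in X(\omega)$ and $h\in\cH_\omega$, let $\tilde\pi_x(h)$ be the Taylor series at $x$ of $y\mapsto\pi_y(h)$.

Call $\Sigma\subset X(\omega)$ \emph{saturated} if, for each $x\in\Sigma$, every composition factor of $\pi_x$ belongs to a class contained in $\Sigma$. Let $\mathcal M_\Sigma$ be the category of finite-dimensional modules all of whose composition factors belong to classes in $\Sigma$.

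Decompose $1\in\cH_\omega$ into orthogonal primitive idempotents. Let $e_\Sigma$ be the sum of those whose simple module is not in $\mathcal M_\Sigma$, and put $\cI_\Sigma=\cH_\omega e_\Sigma\cH_\omega$. Then $\mathcal M_\Sigma$ is the category of finite-dimensional modules over $\cH_\omega/\cI_\Sigma$, and
\begin{equation}\label{sum}
\cI_{\Sigma\cap\Sigma'}=\cI_\Sigma+\cI_{\Sigma'} .
\end{equation}

\begin{prop}\label{ideal}
Let $\Sigma$ be saturated.
\begin{enumerate}
\item $\cI_\Sigma=\bigcap_{x\in\Sigma}\ker\tilde\pi_x$.
\item Let $x\in\Sigma\cap X_l$ have $|\lambda(x)|$ maximal in $\Sigma$, and put $\Sigma'=\Sigma-[x]$. The image of $\cI_{\Sigma'}$ under $(\tilde\pi_y)_{y\in[x]}$ is stable under multiplication by $B_l$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $x$ and $\Sigma'$ as in (2). The set $\Sigma'$ is saturated by \eqref{order}. By (F1) we may assume $-\re x=\lambda$, and we use the notation of Section \ref{s31}. Put $A=\cH_\omega/\cI_\Sigma$. Let $e\in A$ be the image of $e_{\Sigma'}$, and let $D=eAe$.

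By Lemma \ref{geom}(1) and the maximality of $|\lambda|$, the representation $R_\lambda\Pi\otimes e^\lambda$ is tempered for all $\Pi\in\mathcal M_\Sigma$. Let $R\Pi$ be the component of $R_\lambda\Pi$ in $\cT$. The functor $R$ is exact, and its kernel is $\mathcal M_{\Sigma'}$.

Since $\Sigma$ is saturated, $I_P$ and $I_{\bar P}$ map $\cT$ into $\mathcal M_\Sigma$. They are right and left adjoint to $R$, by Frobenius reciprocity and second adjointness. The counit $RI_P\to\mathrm{id}$ is an isomorphism by Lemma \ref{geom}(1). Therefore $R$ identifies $\cT$ with the Serre quotient $\mathcal M_\Sigma/\mathcal M_{\Sigma'}$, which is the category of finite-dimensional $D$-modules. Under this identification,
\[
R\Pi=e\Pi,\qquad I_{\bar P}U=Ae\otimes_DU,\qquad I_PU=\Hom_D(eA,U).
\]
As $I_{\bar P}$ is exact, $Ae/\omega^nAe$ is projective over $D/\omega^nD$ for every $n$. Hence $Ae$ is a finitely generated projective right $D$-module.

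Let $\mathcal K\subset A$ be the kernel of $\tilde\pi_x$. By Lemma \ref{temp}(2), it is the common annihilator of all the $I_{\bar P}U$. By (F1), it is also the common annihilator of all the $I_PU$. Taking $U=D/\omega^nD$ in the first description and $U=eA/\omega^neA$ in the second, we obtain
\[
\mathcal K=\{u:\ uAe=0\}=\{u:\ eAu=0\}.
\]

We claim that $\mathcal K\cap AeA=0$. Let $u=\sum_iu_iu_i'$ lie in $\mathcal K$, with $u_i\in Ae$ and $u'_i\in eA$. Choose a dual basis $(v_j,\phi_j)$ of $Ae$ over $D$, and put $v_j'=\sum_i\phi_j(u_i)u_i'\in eA$. Then $u=\sum v_jv_j'$. For $v\in Ae$ we have $v_j'v=\phi_j(uv)=0$. So $v_j'\in\mathcal K$, and therefore $v_j'\in eAv_j'=0$. This proves the claim.

The image of $\cI_{\Sigma'}$ in $A$ is $AeA$. So (1) follows from the claim by induction on the size of $\Sigma$.

For (2), let $b\in B_l$. Lemma \ref{temp}(3) gives a central element $z\in D$ with $\tilde\pi_x(z)=b\,\tilde\pi_x(e)$. By (F1) the same identity holds at every $y\in[x]$. Thus $b\,\tilde\pi_y(ueu')=\tilde\pi_y(uzu')$ for all $u,u'\in A$.
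\end{proof}

For $X_{P,\sigma}\subset X_l$, let $r_l$ be the length of the real part of the cuspidal support of $\sigma$. Number the series so that $r_1\ge r_2\ge\cdots$. For $x\in X_l(\omega)$, the number $r_l^2+|\lambda(x)|^2$ is the squared length of the real part of the cuspidal support of $\pi_x$, so it depends only on $\omega$. By \eqref{order}, the set $X_{\le l}(\omega)$ is saturated. Moreover $|\lambda|$ takes its maximum on this set at every point of $X_l(\omega)$.

Let $I_l\subset\cH$ be the ideal of elements which act by zero on $X_{<l}$. Let $F_l$ be the space of functions $x\mapsto\pi_x(h)$ on $X_l$, for $h\in I_l$.

\begin{cor}\label{module}
The space $F_l$ is a finitely generated $B_l$-module.
\end{cor}

\begin{proof}
It is finite over $Z$, so stability under $B_l$ can be checked after completion at each $\omega$. The completion of $I_l$ is $\cI_{X_{<l}(\omega)}$, by Proposition \ref{ideal}(1). By \eqref{sum}, this is the sum of the ideals $\cI_{X_{\le l}(\omega)-[x]}$ over $x\in X_l(\omega)$, provided that set is nonempty. Each of these ideals acts by zero at the other classes of $X_l(\omega)$. Now apply Proposition \ref{ideal}(2).
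\end{proof}

\subsection{}
Let $\Gamma$ be the space of compactly supported functions in $L^p$.

\begin{thm}\label{runge}
A holomorphic function on $X^p$ which satisfies the Arthur--Campoli relations is a locally uniform limit of transforms of elements of $\Gamma$.
\end{thm}

\begin{proof}
We first prove the analogous statement for $\cH$. Let $\mathcal P_l$ be the space of holomorphic $\End V$-valued functions on $X^p_{\le l}$ with the following property: for each $\omega$, the Taylor series at the points above $\omega$ are those of a single $h\in\cH_\omega$. This condition can be tested to each finite order, so $\mathcal P_l$ is a Fr\'echet space. We show by induction on $l$ that $\cH$ has dense image in $\mathcal P_l$.

The space $Y=X_l^p/\!\sim$ is a finite quotient of a logarithmically convex Reinhardt domain, so it is Stein. By Corollary \ref{module}, $F_l$ defines a coherent analytic sheaf $\mathscr F$ on $Y$. The completion of $F_l$ at $\omega$ is the product of its completions at the classes in $X_l(\omega)$. Recall also that membership of a convergent germ in a coherent subsheaf can be tested after completion.

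Let $X'$ be either $X^p$ or a closed tube $\{\re x\in\eps'\conv(W\rho)\}$ with $\eps'<\eps$. The set $X'(\omega)$ is saturated by \eqref{order}. So Proposition \ref{ideal}(1) and \eqref{sum} give:
\begin{quote}
$(*)$ If $h\in\cH_\omega$ has zero Taylor series on $X'_{<l}(\omega)$, then on $X'(\omega)$ it agrees with an element of the completion of $I_l$.
\end{quote}

By $(*)$, the kernel of the restriction map $\mathcal P_l\to\mathcal P_{l-1}$ is $H^0(Y,\mathscr F)$. By Cartan's Theorem B, its elements are combinations of generators of $F_l$ with coefficients holomorphic on $Y$. Truncating and averaging the Laurent series of the coefficients, we see that $F_l$ is dense in this kernel.

Next we show that the restriction map is onto. Let $\Phi\in\mathcal P_{l-1}$ and $x\in X^p_l(\omega)$. Choose a closed tube $X'$ containing $x$ in its interior. There is an element $h$ of $\cH$, with coefficients holomorphic near $\omega$, which agrees with $\Phi$ near $X'_{<l}(\omega)$. As $X'$ is compact, $h$ also agrees with $\Phi$ near $X'_{<l}(\omega')$ for all $\omega'$ near $\omega$.

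Restrict $\pi(h)$ to a small neighborhood of $[x]$ in $X'$. Two functions obtained in this way differ on their overlap by a section of $\mathscr F$, by $(*)$ applied to the smaller of the two tubes. Since $H^1(Y,\mathscr F)=0$, there is a holomorphic $\Phi_l$ on $X^p_l$ which differs from each of them by a section of $\mathscr F$.

If $h'\in\cH_\omega$ agrees with $\Phi$ on $X^p_{<l}(\omega)$, then $(*)$ shows that $\Phi_l-\pi(h')$ lies in the completion of $F_l$ at each class in $X^p_l(\omega)$. We can therefore correct $h'$ by an element of the completion of $I_l$ so that it also agrees with $\Phi_l$. Thus $(\Phi,\Phi_l)\in\mathcal P_l$.

The restriction map is now open, by the open mapping theorem. Since $\cH$ is dense in its target and $I_l$ is dense in its kernel, $\cH$ is dense in $\mathcal P_l$.

We pass to $\Gamma$, which is a right $\cH$-module under convolution. Regard $\hat f(x)$ as a map $V\to Wh(\sigma)^*$, so that $\widehat{f*h}(x)=\hat f(x)\pi_x(h)$. The module $\Gamma$ is finitely generated and projective (compare \cite{BH,ChS}). Indeed, \eqref{hecke} shows that it is generated by the functions supported on the double cosets of the $m_i$. For $\Pi$ of finite length we have $\Hom_\cH(\Gamma,(\Pi^J)^*)=Wh(\Pi)$, which is exact in $\Pi$. So every completion of $\Gamma$ is projective, and hence so is $\Gamma$.

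Choose $\gamma_j\in\Gamma$ and module maps $s_j:\Gamma\to\cH$ with $f=\sum\gamma_j*s_j(f)$. By the formula for $\Hom_\cH$ and (F2), there are unique linear maps $\beta_j(x):Wh(\sigma)^*\to V$ such that
\[
\pi_x(s_j(f))=\beta_j(x)\hat f(x)\qquad(f\in\Gamma).
\]
They are holomorphic in $x$, because the maps $\hat\gamma_j(x)$ are jointly surjective at each point.

Let $\varphi$ satisfy the Arthur--Campoli relations. It agrees with some $\hat f$ to any finite order on any finite set. Hence $\beta_j\varphi\in\mathcal P_s$ and $\varphi=\sum\hat\gamma_j\beta_j\varphi$. If $h_j\in\cH$ approximates $\beta_j\varphi$, then the transform of $\sum\gamma_j*h_j$ approximates $\varphi$.
\end{proof}

\section{The Whittaker transform at infinity}

\subsection{}
The $a_\alpha$ with $\alpha\in S_P$ generate a subgroup of finite index in $\Lambda_M$. So we may index the Fourier coefficients on $\mathbb T_{P,\sigma}$ by $\bm\in\mathbb Z^{S_P}\subset\mathbb Z^\Delta$, together with a finite index which we suppress. Let $\cF$ be the matrix which takes the coordinates of $f$ to the Fourier coefficients of $\hat f$ on all these tori. Its columns are the terms of \eqref{series}.

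Call a matrix \emph{localized} if its $(\bm,\bn)$ entry is $O(e^{-\kappa|\bm-\bn|})$ for some $\kappa>0$. A localized matrix is bounded on $\ell^r$ for $0<r\le\infty$, and products of localized matrices are localized. If a localized matrix is invertible on $\ell^2$, its inverse is localized. This is the Combes--Thomas estimate; see \cite{CT,Ja}.

On $\mathbb T_{P_1,\sigma}$ we have $-\re x=\lambda(x)=\eps\rho_{P_1}$. The number $\varrho$ of Lemma \ref{spec} is therefore $1$ for $\alpha\in S_{P_1}$, and less than $1$ for $\alpha\in\theta_{P_1}$. Put $e_\alpha=0$ and $z_\alpha=1$ in the second case. For small $\kappa$ and every $\alpha\in\Delta$ we then have
\begin{equation}\label{power}
\pi_x(t_\alpha)^n=z_\alpha(x)^ne_\alpha(x)+O(e^{-2\kappa n})
\end{equation}
on the neighborhood of $\mathbb T_{P_1,\sigma}$ where $e^{-\kappa}\le|z_\beta|\le e^\kappa$ for all $\beta\in S_{P_1}$.

For a standard $P$, define a matrix $\cF_P$ with columns indexed by $\mathbb N^{\theta_P}\times\mathbb Z^{S_P}$. It is obtained from \eqref{series} by replacing $\pi_x(t_\alpha)^{n_\alpha}$ with $z_\alpha^{n_\alpha}e_\alpha$ for each $\alpha\in S_P$. Then $\cF_G=\cF$, and only the tori with $P_1\subset P$ contribute to $\cF_P$.

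\begin{lemma}\label{local}
Each $\cF_P$ is localized. If $\theta_Q=\theta_P-\{\alpha\}$, the entries of $\cF_P-\cF_Q$ in the columns with $n_\alpha\ge0$ are $O(e^{-\kappa n_\alpha-\kappa|\bm-\bn|})$.
\end{lemma}

\begin{proof}
Compute the $\bm$-th coefficient by Cauchy's formula on the torus $|z_\beta|=e^{\pm\kappa}$, $\beta\in S_{P_1}$, taking the sign of $m_\beta-n_\beta$. Both estimates then follow from \eqref{power}.
\end{proof}

\subsection{}
We now identify $\cF_P$. Let $P_1\subset P=MN$ and $x\in\mathbb T_{P_1,\sigma}$. Write $\pi_x=I_{\bar P}\tau_x$, where $\tau_x=I^M_{\bar P_1\cap M}(\sigma\otimes x)$. Let $\cJ_x:I_{\bar P}\tau_x\to I_P\tau_x$ be the standard intertwining integral, which converges here. Let $\xi^M_x(\eta)\in Wh(\tau_x)$ be the Jacquet integral for $M$, and put
\[
E^P_x(\eta\otimes v)(g)=\xi_x^M(\eta)\bigl((\cJ_xv)(g)\bigr).
\]

\begin{lemma}\label{limit}
The column $(i,\bn)$ of $\cF_P$ consists of the Fourier coefficients of
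\[
x\mapsto\delta_0(a^\bn)^{1/p-1}E_x^P(\eta\otimes v)(g_{i,\bn}).
\]
\end{lemma}

\begin{proof}
The Whittaker functions of $\sigma$ are $O(\delta_{P_0\cap M_1}^{1/2})$. So the Jacquet integral over $N_1$ is dominated by a Gindikin--Karpelevich integral. The latter converges because $\rho_{P_1}$ is positive on the coroots of $N_1$.

Let $\chi$ be the central character of $\tau_x$, and let $a\in A_M$. A change of variable gives
\[
\delta_P(a)^{-1/2}\chi(a)^{-1}E_x(\eta\otimes v)(ag)=\int_{N_1}\psi(ana^{-1})\,\eta(v_x(ng))\,dn .
\]
Take $a=\prod_{\alpha\in S_P}a_\alpha^j$ and let $j\to\infty$. Then $\psi(ana^{-1})\to\psi_P(n)$, so the right side tends to $E^P_x(\eta\otimes v)(g)$. For $g=g_{i,\bn}$ with $\bn\in\mathbb N^\Delta$, the limit of the left side is computed by \eqref{hecke} and \eqref{power}. This proves the lemma for such $\bn$. In general, increasing $n_\alpha$ by one for $\alpha\in S_P$ multiplies both expressions by $z_\alpha$.
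\end{proof}

Write $S=S_P$ and $\theta=\theta_P$. Translation in $n_\alpha$, for $\alpha\in S$, corresponds under $\cF_P$ to multiplication by $z_\alpha$. The Fourier transform on $\mathbb Z^S$ therefore decomposes $\cF_P$ into operators $\cF_P(\zeta)$ on $\ell^2(\mathbb N^\theta)$, indexed by $\zeta\in(S^1)^S$. The operator $\cF_P(\zeta)$ takes values in functions on the fibers $\{z_\alpha=\zeta_\alpha,\ \alpha\in S\}$. It is norm continuous in $\zeta$, since $\cF_P$ is localized.

Given $c\in\ell^2(\mathbb N^\theta)$, let $F$ be the function on $G$ which transforms by $\psi_P$ and has coordinates $\zeta^{-\bn_S}c(\bn_\theta)$. For $k\in K$ put $F_k(m)=\delta_P(m)^{-1/p}F(mk)$. This is a Whittaker function on $M$. It is a finite sum of functions with unitary $A_M$-characters, whose coordinates on $M$ lie in $\ell^2$. By Lemma \ref{limit} and the Iwasawa decomposition, $\cF_P(\zeta)c$ is a constant multiple of
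\begin{equation}\label{symbol}
(x,\eta\otimes v)\longmapsto\int_K\widehat{F_k}\bigl(x\,\delta_P^{1/p-1/2}\bigr)\bigl(\eta\otimes(\cJ_xv)(k)\bigr)\,dk .
\end{equation}
Here $\widehat{F_k}$ is the Whittaker transform on $M$ of the summand with the matching $A_M$-character. For $P_1\ne P$ it is understood as an $L^2$ boundary value.

\begin{lemma}\label{kernel}
\begin{enumerate}
\item If $\ker\cF_P(\zeta)$ is nonzero and finite-dimensional, then $p$ is critical.
\item If $p$ is critical, then some $\ker\cF_P(\zeta)$ with $P\neq G$ contains a nonzero exponentially decreasing sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Suppose a Whittaker function generates a representation of finite length, and its coordinates tend to zero. Then they decrease exponentially. Indeed, by \eqref{hecke} their translates span a finite-dimensional space, and the powers of each shift tend to zero on that space.

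(1) Let the Bernstein center of $M$ act on all the $F_k$ simultaneously. This action is bounded on $\ell^2$, and it multiplies \eqref{symbol} by a regular function of $x$. So it preserves the kernel, which therefore contains an eigenvector $F$.

The $F_k$ are square integrable eigenfunctions of the Bernstein center. Only finitely many parameters have a given infinitesimal character. So by (F3) the $F_k$ generate a finite sum of discrete series. By the observation, this sum lies in $L^p(N_0\cap M\backslash M;\psi)$.

Let $\varsigma$ be one of its irreducible summands. Choose $x\in\mathbb T_{P,\sigma}$ with
\begin{equation}\label{dual}
\sigma\otimes x\cong\varsigma^\vee\otimes\delta_P^{1/2-1/p}.
\end{equation}
If $\cJ_xv$ is replaced by an arbitrary vector, \eqref{symbol} defines a nonzero linear form on $Wh(\sigma)\otimes I_P(\sigma\otimes x)^J$. This form vanishes on the image of $\cJ_x$, which is nonzero. So $I_P(\sigma\otimes x)$ is reducible, and so is its contragredient $I_P(\varsigma\otimes\delta_P^{1/p-1/2})$.

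(2) Let $P$ and $\varsigma$ be as in the definition of a critical exponent. Then $\varsigma$ is a discrete series by (F3), and we can choose $x$ as in \eqref{dual}. The image of $\cJ_x$ is the Langlands quotient of $\pi_x$, so it is a proper subrepresentation of $I_P(\sigma\otimes x)$. Its annihilator in $I_P(\varsigma\otimes\delta_P^{1/p-1/2})$ contains a nonzero $J$-fixed vector, by the choice of $J$.

Since $\varsigma$ consists of functions on $M$, this vector is a function $F$ on $G$ with $F_k\in\varsigma$. Its coordinates decrease exponentially in $\bn_\theta$, by the observation. By construction \eqref{symbol} vanishes at the points satisfying \eqref{dual}. At the other points of the fiber $\widehat{F_k}$ itself vanishes, by (F3) and uniqueness of Laurent coefficients.
\end{proof}

\subsection{}
The following is the key estimate.

\begin{prop}\label{inverse}
If $p$ is not critical, $\cF$ has a localized left inverse. If $p$ is critical, $\cF$ is not bounded below on $\ell^r$ for any $0<r\le\infty$.
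\end{prop}

\begin{proof}
Suppose $p$ is not critical. We show by induction on $|\theta_P|$ that $\cF_P$ is bounded below on $\ell^2$.

By Lemma \ref{local} and the induction hypothesis, there is a constant $C$ with the following property. For all large $R$ and each $\alpha\in\theta$, we have $\|c\|\le C\|\cF_Pc\|$ whenever $c$ is supported in $\{n_\alpha\ge R\}$.

Choose a partition of unity $\phi_0+\sum_{\alpha\in\theta}\phi_\alpha=1$ on $\mathbb Z^\theta$ with Lipschitz constants $O(1/R)$. Take $\phi_\alpha$ supported in $\{n_\alpha\ge R\}$, and $\phi_0$ supported in $\{\max n_\alpha\le2R\}$. Since $\cF_P$ is localized, its commutator with $\phi_\alpha$ has norm $O(1/R)$. Hence
\[
\|\phi_\alpha c\|\le C\|\cF_Pc\|+O(1/R)\|c\| .
\]
Summing over $\alpha$ and fixing $R$ large, we obtain
\[
\|c\|\le C'\bigl(\|\cF_Pc\|+\|\phi_0c\|\bigr).
\]
For $P=P_0$ this holds trivially with $\phi_0=1$.

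Apply this to vectors whose Fourier transform concentrates at $\zeta$. The same inequality follows for each $\cF_P(\zeta)$. On $\ell^2(\mathbb N^\theta)$ the operator $\phi_0$ has finite rank. So $\cF_P(\zeta)$ has closed range and finite-dimensional kernel. The kernel is zero by Lemma \ref{kernel}(1). Thus $\cF_P(\zeta)$ is bounded below, uniformly in $\zeta$ by continuity and compactness. This completes the induction.

Taking $P=G$, we see that $(\cF^*\cF)^{-1}\cF^*$ is a localized left inverse of $\cF$.

Now suppose $p$ is critical. Take $P$, $\zeta$ and $c$ from Lemma \ref{kernel}(2). Let $\phi\ne0$ be a smooth function supported in $[1,2]^S$, and put
\[
c_R(\bn)=\phi(\bn_S/R)\,\zeta^{-\bn_S}c(\bn_\theta).
\]
Then $\|c_R\|_r\asymp R^{|S|/r}$. The matrix $\cF_P$ kills the sequence without the cutoff. So $\cF_Pc_R$ is $O(1/R)$ pointwise, with exponential decay in the distance from $[R,2R]^S\times\{0\}$. Hence $\|\cF_Pc_R\|_r=O(R^{|S|/r-1})$. By Lemma \ref{local}, $(\cF-\cF_P)c_R$ is exponentially small in $R$. Therefore $\|\cF c_R\|_r/\|c_R\|_r\to0$.
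\end{proof}

\section{The Plancherel formula for $L^p(N_0\backslash G;\psi)$}

\subsection{}
We prove the theorem with a second exponent $0<r\le\infty$. Let $L^{p;r}$ be the space of $J$-invariant Whittaker functions with $\delta_0^{1/r-1/p}f\in L^r$. Define $H^{p;r}$ in the same way as $H^p$, using the $\ell^r$ norm of the Fourier coefficients on the tori $\mathbb T_{P,\sigma}$. The case $r=p$ gives $L^p$ and $H^p$. The case $r=2$ gives a weighted $L^2$ space and a Hardy space.

\begin{thm}\label{general}
The Whittaker transform is a bounded injection $L^{p;r}\to H^{p;r}$. It is a topological isomorphism if $p$ is not critical. It is not bounded below if $p$ is critical.
\end{thm}

\begin{proof}
In coordinates the transform is $\cF$ acting on $\ell^r$. It is bounded by Lemma \ref{local}. It is injective by (F3), since $L^{p;r}$ consists of Schwartz functions. By Proposition \ref{inverse}, it only remains to prove surjectivity when $p$ is not critical.

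Let $\mathcal G$ be a localized left inverse of $\cF$. Let $\varphi\in H^{p;r}$ have coefficient sequence $b\in\ell^r$. By Theorem \ref{runge}, $\varphi$ is a locally uniform limit of functions $\hat f_j$ with $f_j\in\Gamma$. Their coefficient sequences $b_j$ satisfy $\cF\mathcal Gb_j=b_j$.

For small $t>0$, the tori $\re x=-(1-t)\eps\rho_P$ lie in $X^p$. Cauchy's estimate on these tori gives
\[
\sup_\bm e^{-\kappa'|\bm|}\,|b_j(\bm)-b(\bm)|\longrightarrow0\qquad\text{for every }\kappa'>0 .
\]
Since $\cF\mathcal G$ is localized, we may pass to the limit and obtain $\cF\mathcal Gb=b$. So the function with coordinates $\mathcal Gb\in\ell^r$ has transform $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} with $r=p$ gives the first assertion and the equivalence of (1), (2) and (3). The wave packet map is the transpose of $\cF:\ell^p\to\ell^p$. A bounded operator between Banach spaces is bounded below exactly when its transpose is onto. So (4) is equivalent to (2).

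Finally, suppose $-\re x$ is strictly dominant for $P$. Then $\pi_x$ is reducible only if its long intertwining operator is not invertible on $V$. That operator is a product of rank one operators, and the determinant of each is a nonzero rational function of one variable. So reducibility forces $\langle\re x,\beta^\vee\rangle$ to lie in a fixed finite set, for some root $\beta$ of $A_M$ in $N$. We have $\langle\rho_P,\beta^\vee\rangle>0$, and there are finitely many pairs $(P,\sigma)$. Hence only finitely many $p$ are critical.
\end{proof}

The next statement has no exceptional exponents.

\begin{cor}\label{last}
Let $0<p<2$. A function $f\in L^2$ lies in $L^r$ for all $r>p$ if and only if $\hat f$ extends to a holomorphic function on $X^p$ satisfying the Arthur--Campoli relations.
\end{cor}

\begin{proof}
The tube $X^p$ is the union of the $X^r$ with $p<r<2$, so the condition is necessary. Conversely, such an extension lies in $H^r$ for each of these $r$. Apply Theorem \ref{main} and (F3) to noncritical $r$ decreasing to $p$.
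\end{proof}

\section{The decomposition into series for split groups}

\subsection{}
We prove Theorem \ref{split}. Let $\vartheta^\vee$ be the highest coroot and $\vartheta$ the corresponding root. Then $\langle\rho,\vartheta^\vee\rangle=h-1$. So $\langle\nu,\beta^\vee\rangle\le\eps(h-1)$ for every coroot $\beta^\vee$ and every $\nu\in\eps\,\conv(W\rho)$. The condition $p>2-2/h$ says that $\eps(h-1)<1$.

\begin{lemma}\label{irred}
Let $\tau$ be an irreducible generic tempered representation of $M$, and let $\nu$ be strictly dominant for $P$. If $\langle\nu,\beta^\vee\rangle<1$ for all coroots $\beta^\vee$, then $I_P(\tau\otimes e^\nu)$ is irreducible.
\end{lemma}

\begin{proof}
Shahidi's local coefficient is defined by $\xi_\nu=C(\nu)\,\xi'_\nu\circ\cJ_\nu$. Here $\cJ_\nu$ is the long intertwining operator, and $\xi_\nu,\xi_\nu'$ are the Jacquet functionals on its source and target. Up to a holomorphic nonvanishing factor, $C(\nu)$ is a product of terms $L(1-s)/L'(s)$. In each term $s=\langle\nu,\beta^\vee\rangle$ for some coroot, and $L,L'$ are Langlands--Shahidi $L$-functions of $\tau$ \cite{Sh}.

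The reciprocals of these $L$-functions are entire, and the functions themselves are holomorphic for $s>0$ \cite[Theorem 1.1]{HO}. So $C$ is finite at $\nu$. Hence the nonzero functional $\xi_\nu$ factors through the Langlands quotient, which is therefore generic. A standard module with generic Langlands quotient is irreducible \cite[Corollary 1.2]{HO}.
\end{proof}

Let $2-2/h<p<2$. By the lemma, $p$ is not critical. The lemma also shows that for $x\in X^p$, a generic composition factor of $\pi_x$ belongs to $[x]$.

Let $\mathcal E_l$ be the span of the derivatives of the Jacquet integrals at points of $X_l^p$. If $\mathcal E_l$ met $\sum_{j\ne l}\mathcal E_j$, the intersection would contain an irreducible submodule. This submodule would be generic and would belong to two different series, which is impossible. So the sum of the $\mathcal E_l$ is direct, and every Arthur--Campoli relation is a sum of relations within single series.

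Consequently, multiplication by the characteristic function of $X_l$ preserves $H^p$. By Theorem \ref{main}, $\mathrm{pr}_l$ is bounded on $L^p$. It is self-adjoint, so it is also bounded for the conjugate exponent. This proves boundedness in the stated range.

\subsection{}
Now let $p=2-2/h$, so that $\eps=1/(h-1)$. The representation $I_{P_0}(e^{\eps\rho})$ is reducible because $\langle\eps\rho,\vartheta^\vee\rangle=1$. So $p$ is critical, and it is the largest critical exponent. By duality and interpolation, it remains to show that some $\mathrm{pr}_l$ is unbounded for this $p$.

Let $P=P_\vartheta$ and $S=S_P$. The set $S$ has one element, except in type $A_n$ with $n\ge2$, where it consists of the two end nodes. In all cases $\rho_P$ is proportional to $\vartheta$, and so $\eps\rho_P=\vartheta/2$.

Choose a simple root $\gamma$ conjugate to $\vartheta$. In the unramified principal series put $x_u=e^{-(1-u)\gamma/2}$ for $0\le u\le1$. Then $\lambda(x_u)=(1-u)\eps\rho_P$, so $x_u\in X^p$ for $u>0$.

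The representation $\pi_{x_0}$ contains the generic tempered representation $\Pi$ induced from the Steinberg representation of the Levi subgroup of $\gamma$. Let $X_l$ be the series of $\Pi$. By exactness and uniqueness of Whittaker functionals, there is $v\in\Pi^J$ with $E_{x_0}(v)\ne0$. (We suppress $\eta$, since $Wh(\sigma)=\mathbb C$ here.)

We claim that $E_{x_u}(v)$ stays bounded in $L^q$ as $u\to0$, where $q>2$ is conjugate to $p$. Apply Lemma \ref{spec} at $x_0$. For $\alpha\notin S$, the powers of $\pi_{x_u}(t_\alpha)$ decrease exponentially, uniformly for small $u$. For $\alpha\in S$ we have the expansion of that lemma with $\varrho=1$, and its first assertion gives $|z_\alpha(x_u)|\le e^{-\kappa u}$ if $\kappa$ is small.

Since $\Pi$ is tempered, $t_\alpha$ has spectral radius less than $1$ on $\Pi^J$. So $e_\alpha(x_0)$ kills $\Pi^J$, and $e_\alpha(x_u)\pi(k_i)v=O(u)$. The projections $e_\alpha$ commute with all the $t_\beta$. Hence
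\[
\|\pi_{x_u}(t^\bn)\pi(k_i)v\|\ll e^{-\kappa|\bn|}+u\prod_{\alpha\in S}e^{-\kappa un_\alpha}\prod_{\alpha\notin S}e^{-\kappa n_\alpha}.
\]
The right side has $\ell^q$ norm $O(1+u^{1-|S|/q})$. This is bounded because $|S|\le2<q$. The claim now follows from \eqref{hecke}.

Since $E_{x_u}(v)\to E_{x_0}(v)$ pointwise, the claim gives
\begin{equation}\label{weak}
\int F\cdot E_{x_u}(v)\longrightarrow\int F\cdot E_{x_0}(v)\qquad\text{for all }F\in L^p .
\end{equation}

Choose $f\in\Gamma$ with $\int f\cdot E_{x_0}(v)\ne0$, and suppose that $F=\mathrm{pr}_lf$ lies in $L^p$. Its transform vanishes on the unitary unramified principal series, and hence on the whole tube of that series. So the left side of \eqref{weak} is zero for $u>0$. But $E_{x_0}(v)$ is a Whittaker function of the tempered member $\Pi$ of $X_l$. So the right side equals $\int f\cdot E_{x_0}(v)$, which is nonzero.

This contradiction shows that $\mathrm{pr}_l$ does not even map $\Gamma$ into $L^p$. The proof of Theorem \ref{split} is complete. \qed

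\end{document}
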